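\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\dist}{dist}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}_{\mathbb{P}E^*}(1)}
\newcommand{\db}{\overline{\partial}}

\begin{document}

\title[Chow Stability of Projective Bundles]{A Short Proof of Chow Stability of Projective Bundles over K\"ahler Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In 2009, R. Seyyedali extended a theorem of Morrison by showing that the
projectivization of a slope stable bundle is Chow stable for polarizations
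which make the fibres small, provided the base has a constant scalar
curvature K\"ahler metric and discrete automorphism group. We give a short
proof. It rests on an elementary criterion for a projective embedding to
have a balanced translate, which needs only upper and lower bounds on the
induced metric, and needs them for a single embedding.
\end{abstract}

\maketitle

\section{Introduction}

Stability in algebraic geometry is often detected by a special metric. A
Mumford stable vector bundle carries a Hermitian--Einstein metric, by the
theorem of Donaldson, Uhlenbeck and Yau (\cite{D1}, \cite{UY}). Chow
stability of a projective manifold corresponds to the existence of a
balanced embedding, by work of Zhang (\cite{Zh}; see also \cite{L},
\cite{PS1}). In \cite{D2}, Donaldson produced balanced embeddings from a
K\"ahler metric of constant scalar curvature. The two kinds of stability
meet on projective bundles. Morrison related them for ruled surfaces in
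\cite{M}, and Seyyedali treated arbitrary rank and dimension in \cite{S1}.
The purpose of this article is to simplify the proof of Seyyedali's theorem.

Throughout, $X$ is a compact connected complex manifold of dimension
$m\geq1$, $L$ is an ample line bundle on $X$, and $E$ is a holomorphic
vector bundle of rank $r$. We write $\pi:\PP E^*\to X$ for the bundle of
hyperplanes in $E$ and $\OO$ for the tautological quotient of $\pi^*E$.

\begin{thm}[Seyyedali]\label{main}
Assume that $2\pi c_1(L)$ contains a K\"ahler form of constant scalar
curvature, that $\Aut(X)$ is discrete, and that $E$ is Mumford stable with
respect to $L$. Then
$$(\PP E^*,\OO\otimes\pi^*L^k)$$
is Chow stable for all sufficiently large $k$.
\end{thm}

In \cite{H}, Hong constructed constant scalar curvature metrics on such
projective bundles. Together with \cite{D2}, these metrics give stability
of high powers of the polarization, but not of the polarization itself. In
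\cite{S2}, Seyyedali extended Theorem \ref{main} to
$\mathcal{O}_{\PP E^*}(d)\otimes\pi^*L^k$, and in \cite{S3} he gave a simpler
argument when $X$ is a curve. In \cite{KR}, Keller and Ross treated certain
Gieseker stable bundles. These three papers all rely on the perturbation
theorem proved in Sections 2--4 of \cite{S1}. For other balancing problems,
Ioos \cite{I} and Ioos and Polterovich \cite{IP} obtained the key
eigenvalue bound from spectral asymptotics in Berezin--Toeplitz
quantization.

We prove Theorem \ref{main} together with its metric form (see Definition
\ref{balanced}).

\begin{thm}[Seyyedali]\label{main2}
Under the hypotheses of Theorem \ref{main}, for all sufficiently large $k$
some basis of $H^0(\PP E^*,\OO\otimes\pi^*L^k)$ defines a balanced
embedding.
\end{thm}

An embedding $z$ is balanced when a hermitian matrix $\mu(z)$, the moment
map, vanishes. Donaldson's strategy is to make $\mu(z)$ very small and then
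to perturb $z$. The perturbation is the longest part of \cite{S1}. There one
bounds the derivative of $\mu$ from below at every nearly balanced
embedding of ``$R$-bounded geometry'', a condition on at least four
derivatives of the metric. One then estimates higher derivatives of
holomorphic sections to show that this condition persists on a
neighbourhood, and runs a gradient flow in that neighbourhood. We replace
all of this by the following statement, in which $\Omega_z$ is the induced
Fubini--Study form and $|\cdot|$ is the Hilbert--Schmidt norm.

\begin{thm}\label{criterion}
Let $(Y,\alpha)$ be a compact connected K\"ahler manifold of dimension
$n\geq1$ without nonzero holomorphic vector fields. There is a constant
$c>0$, depending only on $(Y,\alpha)$, with the following property. If a
holomorphic embedding $z:Y\to\PP^{N-1}$ and a number $K\geq1$ satisfy
$$\alpha\leq\Omega_z\leq K\alpha,\qquad |\mu(z)|\leq cK^{-n-4},$$
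then $gz$ is balanced for some $g\in SL(N,\CC)$, and $z(Y)$ is Chow stable.
\end{thm}

Two observations make the proof short. First, the derivative of $\mu$ is
built from distances between vectors and linear subspaces of $\CC^N$. A
linear map of bounded distortion therefore changes it only by a bounded
factor. So an estimate at $z$ alone suffices, and Brouwer's theorem then
gives a zero of $\mu$. Second, the bound $\Omega_z\leq K\alpha$ already
controls the second fundamental form, by Cauchy's inequality. So no
curvature estimate is needed, and all the analysis is done in the fixed
metric $\alpha$. The first observation is an analogue of generalized
self-concordance in convex optimization (\cite{B}; see \cite{BF} for
Kempf--Ness functions of linear representations).

The remaining ideas come from earlier work. The formula for the derivative
of $\mu$ is in \cite{PS2} and \cite{D3}. Controlling the tangential part of
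a vector field by its normal part through $\db$ is the method of Phong and
Sturm \cite{PS2}. Our almost balanced embeddings are built by Donaldson's
induction \cite{D2}, with Seyyedali's fibre integration and linearization
\cite{S1}. We shorten that construction by working with the Fubini--Study
metric of $E$, as \cite{S3} does over curves, which gives an exact formula
for $\mu$ on $X$. No result of \cite{S1} is assumed. Beyond textbook facts
we quote three theorems, all of which \cite{S1} also uses: the existence of
Hermitian--Einstein metrics on stable bundles, Zhang's theorem (Theorem
\ref{zhang}), and the Bergman kernel expansion on $X$ (Theorem
\ref{bergman}).

The paper is organized as follows. Section 2 introduces the moment map and
proves the first observation. Section 3 uses the second to bound the
derivative of $\mu$, and Section 4 deduces Theorem \ref{criterion}. In
Section 5 we expand the moment map of $\PP E^*$ in powers of $k^{-1}$, and
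in Section 6 we make it vanish to any given order. Section 7 completes the
proof.

\section{The Moment Map}

In this section we study the moment map along a one-parameter subgroup.
Let $Y$ be a compact connected complex manifold of dimension $n\geq1$ and
$z:Y\to\PP^{N-1}$ a holomorphic embedding. We also write $z$ for any local
holomorphic lift to $\CC^N\setminus\{0\}$. Hermitian products are linear in
the first variable, and $|A|^2=\tr(AA^*)$ for a matrix $A$. Put
$$\Omega_z=i\partial\db\log|z|^2,\qquad
dV_z=\frac{N\,\Omega_z^n}{\int_Y\Omega_z^n},\qquad
\mu(z)=\int_Y\frac{zz^*}{|z|^2}\,dV_z-I.$$
Then $\mu(z)$ lies in the Euclidean space $\mathfrak{p}$ of trace-free
hermitian matrices, and $\mu(Uz)=U\mu(z)U^*$ for unitary $U$.

\begin{defn}\label{balanced}
The embedding $z$, and the metric it induces, are \emph{balanced} if
$\mu(z)=0$.
\end{defn}

\begin{thm}[\cite{Zh}; {\cite[Theorem 4]{PS1}}]\label{zhang}
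The Chow point of $z(Y)$ is stable if and only if there is exactly one
coset $SU(N)g$ in $SL(N,\CC)$ for which $gz$ is balanced.
\end{thm}

In local coordinates, let $T\subset\CC^N$ be the span of
$z,\partial_1z,\dots,\partial_nz$, and let $\nabla_jz$ be the component of
$\partial_jz$ orthogonal to $z$. The coefficients of $\Omega_z$ are
$g_{j\bar l}=\langle\nabla_jz,\nabla_lz\rangle/|z|^2$. For
$A\in\mathfrak{p}$, split $Az$ into three orthogonal parts:
\begin{equation}\label{split}
Az=uz+\sum_jv^j\nabla_jz+\nu,\qquad \nu\perp T.
\end{equation}
The functions $u=\langle Az,z\rangle/|z|^2$ and $f=|\nu|/|z|$ are real and
globally defined. Differentiating $u$ gives
\begin{equation}\label{gradient}
\partial_{\bar l}u=\frac{\langle Az,\nabla_lz\rangle}{|z|^2}
=\sum_jg_{j\bar l}\,v^j.
\end{equation}
Thus $v=\sum v^j\partial_j$ is a smooth vector field on $Y$, the
$(1,0)$-gradient of $u$. For every real number $b$, orthogonality gives
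\begin{equation}\label{pythagoras}
\frac{|(A-bI)z|^2}{|z|^2}=(u-b)^2+|v|^2_{\Omega_z}+f^2 .
\end{equation}
We define
$$Q_z(A)=\int_Yf^2\,dV_z=\int_Y\frac{\dist(Az,T)^2}{|z|^2}\,dV_z .$$

\begin{prop}\label{growth}
For every $A\in\mathfrak{p}$,
$$\tr\big(A\,\mu(e^{A/2}z)\big)\geq\tr\big(A\,\mu(z)\big)
+e^{-(2n+2)|A|}\,Q_z(A).$$
\end{prop}

\begin{proof}
Let $z_t=e^{tA/2}z$ for $0\leq t\leq1$, and mark the objects attached to
$z_t$ by a subscript $t$. We have $\frac{d}{dt}\log|z_t|^2=u_t$, so
$\dot\Omega_t=i\partial\db u_t$ and $\int_Y\Omega_t^n$ is constant. By
\eqref{pythagoras} with $b=0$,
$$\dot u_t=\frac{|Az_t|^2}{|z_t|^2}-u_t^2=|v_t|^2_{\Omega_t}+f_t^2 .$$
Integrating by parts and using \eqref{gradient}, we get
\begin{equation}\label{derivative}
\begin{split}
\frac{d}{dt}\tr\big(A\,\mu(z_t)\big)&=\frac{d}{dt}\int_Yu_t\,dV_t\\
&=\int_Y\big(\dot u_t-|\db u_t|^2_{\Omega_t}\big)\,dV_t=Q_{z_t}(A).
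\end{split}
\end{equation}

The map $G=e^{tA/2}$ multiplies lengths by factors between $e^{-|A|/2}$ and
$e^{|A|/2}$. Hence, for any vector $w$ and any subspace $W$ of $\CC^N$,
$$\frac{\dist(Gw,GW)^2}{|Gz|^2}\geq e^{-2|A|}\,\frac{\dist(w,W)^2}{|z|^2}.$$
Apply this first to $w=Az$, $W=T$, noting that $GAz=Az_t$ and $GT=T_t$.
Apply it next to the derivative $w$ of $z$ along a tangent vector, with
$W=\CC z$. The results are
\begin{equation}\label{comparison}
f_t^2\geq e^{-2|A|}f^2,\qquad \Omega_t\geq e^{-2|A|}\,\Omega_z .
\end{equation}
So $Q_{z_t}(A)\geq e^{-(2n+2)|A|}Q_z(A)$. Now integrate \eqref{derivative}
over $[0,1]$.
\end{proof}

\section{An Eigenvalue Estimate}

In this section we bound the smallest eigenvalue of the quadratic form
$Q_z$ from below.

\begin{thm}\label{eigenvalue}
Let $(Y,\alpha)$ be as in Theorem \ref{criterion}. There is a constant
$C_0>0$, depending only on $(Y,\alpha)$, such that if
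$\alpha\leq\Omega_z\leq K\alpha$ and $|\mu(z)|\leq\frac12$, then
$$|A|^2\leq C_0K^{n+4}\,Q_z(A)\qquad\text{for all }A\in\mathfrak{p}.$$
\end{thm}

Below, $C$ denotes constants which depend only on $(Y,\alpha)$. In
particular they do not depend on $N$.

\begin{lem}\label{cauchy}
If $\alpha\leq\Omega_z\leq K\alpha$, then $|\db v|_\alpha\leq CKf$ at every
point of $Y$.
\end{lem}

\begin{proof}
By compactness, each $y\in Y$ is the centre of a coordinate ball of a fixed
radius on which $\alpha$ is uniformly equivalent to the Euclidean metric.
Let $\zeta\in\CC^N$ be a unit vector representing the image of $y$. The set
$$\{[\zeta+w]:\ w\perp\zeta,\ |w|<1\}$$
is a Fubini--Study ball about $[\zeta]$ whose radius is independent of $N$.
The embedding is $C\sqrt K$-Lipschitz in our coordinates, so it maps the
coordinate ball of radius $1/(C\sqrt K)$ into this set. On that ball choose
the lift $z=\zeta+w$. Here $w$ is holomorphic, $w\perp\zeta$, $w(y)=0$ and
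$|w|<1$. At the point $y$ we then have
\begin{equation}\label{second}
|z|=1,\qquad \partial_pz\perp z,\qquad |\partial_l\partial_pz|\leq CK.
\end{equation}
The last bound is Cauchy's inequality, applied to the inner product of $w$
with an arbitrary unit vector.

Write \eqref{split} as $Az=az+\sum v^j\partial_jz+\nu$ with a smooth local
function $a$. Since $Az$, $z$ and $\partial_jz$ are holomorphic,
$$0=(\partial_{\bar l}a)\,z+\sum_j(\partial_{\bar l}v^j)\,\partial_jz
+\partial_{\bar l}\nu .$$
Pair this with $\partial_pz$, and apply $\partial_{\bar l}$ to the identity
$\langle\nu,\partial_pz\rangle=0$. At $y$ we obtain
$$\sum_jg_{j\bar p}\,\partial_{\bar l}v^j
=-\langle\partial_{\bar l}\nu,\partial_pz\rangle
=\langle\nu,\partial_l\partial_pz\rangle .$$
By \eqref{second}, the right side has modulus at most $CKf$. The inverse of
$(g_{j\bar p})$ is bounded by $C$ because $\Omega_z\geq\alpha$.
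\end{proof}

\begin{proof}[Proof of Theorem \ref{eigenvalue}]
Let $\|\cdot\|$ be the $L^2$ norm defined by $\alpha$, and let $b$ be the
mean of $u$ with respect to $\alpha^n$. The elliptic operator $\db^*\db$ on
vector fields has no kernel, so its first eigenvalue is positive. With
Lemma \ref{cauchy} this gives
$$\|v\|\leq C\|\db v\|\leq CK\|f\| .$$
By the Poincar\'e inequality of $\alpha$ and \eqref{gradient},
$$\|u-b\|\leq C\|\db u\|\leq CK\|v\|\leq CK^2\|f\| .$$
Since $|v|^2_{\Omega_z}\leq K|v|^2_\alpha$, the integral of
\eqref{pythagoras} against $\alpha^n$ is at most $CK^4\int_Yf^2\alpha^n$.
Using $\alpha^n\leq\Omega_z^n\leq K^n\alpha^n$, we conclude that
$$\tr\big((A-bI)^2(I+\mu(z))\big)=\int_Y\frac{|(A-bI)z|^2}{|z|^2}\,dV_z
\leq CK^{n+4}Q_z(A).$$
Finally $I+\mu(z)\geq\frac12I$, and $|A-bI|\geq|A|$ because $\tr A=0$. So
the left side is at least $\frac12|A|^2$.
\end{proof}

\section{Perturbing To A Balanced Embedding}

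We now combine the results of the last two sections.

\begin{proof}[Proof of Theorem \ref{criterion}]
Take $c=\frac12\min\{1,e^{-2n-2}C_0^{-1}\}$, and define a continuous map
$\Phi:\mathfrak{p}\to\mathfrak{p}$ by $\Phi(A)=\mu(e^{A/2}z)$. If $|A|=1$,
then Proposition \ref{growth} and Theorem \ref{eigenvalue} give
$$\tr\big(A\,\Phi(A)\big)\geq-|\mu(z)|+2cK^{-n-4}>0 .$$
If $\Phi$ had no zero in the closed unit ball, then $-\Phi/|\Phi|$ would
have a fixed point $A$ there, by Brouwer's theorem. This point would
satisfy $|A|=1$ and $\tr(A\,\Phi(A))=-|\Phi(A)|<0$, a contradiction. Hence
$z$ has a balanced translate $z'$.

Suppose that $gz'$ is balanced too, and write $g\in SL(N,\CC)$ as
$Ue^{A/2}$ with $U\in SU(N)$ and $A\in\mathfrak{p}$. Then $e^{A/2}z'$ is
balanced, so $Q_{z'}(A)=0$ by Proposition \ref{growth}. Theorem
\ref{eigenvalue}, with $\Omega_{z'}$ as the reference form, gives $A=0$.
By Theorem \ref{zhang}, $z(Y)$ is Chow stable.
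\end{proof}

\section{Asymptotic Expansion Of The Moment Map}

From now on $Y=\PP E^*$ and $n=m+r-1$. In this section we express the moment
map of $Y$ through an endomorphism of $E$.

A \emph{pair} $\tau=(H,\sigma)$ consists of hermitian metrics $H$ on $E$
and $\sigma$ on $L$ such that $\omega=iF_\sigma$ is K\"ahler, where $F$
denotes Chern curvature. For a $(1,1)$-form $\beta$ let
$\Lambda\beta=m\,\beta\wedge\omega^{m-1}/\omega^m$. Put
$$\Theta=i\Lambda F_H,\qquad \Theta^\circ=\Theta-\tfrac1r(\tr\Theta)I_E,
\qquad S=\Lambda\,\mathrm{Ric}(\omega).$$
A \emph{family} of pairs will mean a smooth family parametrized by a
compact interval or rectangle. Let $s_1,\dots,s_N$ be an orthonormal basis
of $H^0(X,E\otimes L^k)$ for the $L^2$ product of $H\otimes\sigma^k$ and
$\omega^m/m!$. We omit $\sigma^k$ when writing pointwise products. The
normalized Bergman kernel is the $H$-self-adjoint endomorphism
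$$B_k(\tau)=(2\pi/k)^m\sum_jH(\,\cdot\,,s_j)\,s_j .$$
Its expansion is due to Catlin, Zelditch and Wang (\cite{C}, \cite{Z},
\cite{W}). We use the following uniform version.

\begin{thm}[{\cite[Theorems 1.1 and 1.3]{DLM}}]\label{bergman}
For every $p\geq1$,
$$B_k(\tau)=I_E+\sum_{j=1}^pk^{-j}b_j(\tau)+O(k^{-p-1})
\quad\text{in }C^2(X),$$
uniformly for $\tau$ in a family. The $b_j$ are polynomials in the
curvatures of $H$ and $\omega$ and their covariant derivatives, and
$b_1=\Theta+\frac12S\,I_E$.
\end{thm}

For large $k$ the bundle $\OO\otimes\pi^*L^k$ is very ample, and the images
$\hat s_j$ of the $s_j$ under $\pi^*E\to\OO$ are a basis of its sections.
They define an embedding $z=z_k(\tau)$ of $Y$. For a metric $h$ on $E$, let
$\hat h$ be the quotient metric on $\OO$ and put $\theta_h=iF_{\hat h}$.

\begin{prop}\label{expansion}
Let $\tau$ vary in a family, let $k$ be large, and put
$h=H(B_k^{-1}\cdot,\cdot)$.
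\begin{enumerate}
\item We have $\Omega_z=\theta_h+k\pi^*\omega$.
\item There are a number $a_k>0$ and an $H$-self-adjoint endomorphism
$R_k(\tau)$ of $E$ such that
$$\big(I+\mu(z)\big)_{jl}=a_k\int_XH(R_ks_j,s_l)\,\frac{\omega^m}{m!}.$$
\item For every $p\geq1$, uniformly on $X$ and in the family,
$$R_k(\tau)=I_E+\sum_{j=1}^pk^{-j}P_j(\tau)+O(k^{-p-1}).$$
The $P_j(\tau)$ are smooth jointly on $X$ and in the parameters, and
$$P_1=-\frac{r}{r+1}\,\Theta^\circ-\frac12S\,I_E .$$
\end{enumerate}
\end{prop}

\begin{proof}
Represent a hyperplane in $E_x$ by an $h$-unit normal vector $\xi$. At this
point of $Y$ we have $\hat h(\hat s_j,\hat s_l)=h(s_j,\xi)h(\xi,s_l)$. By the
choice of $h$, $\sum_jh(\,\cdot\,,s_j)s_j=(k/2\pi)^mI_E$. Hence
$\sum_j\hat h(\hat s_j,\hat s_j)$ is the constant $(k/2\pi)^m$. This proves
(1), and shows that the entries of $zz^*/|z|^2$ are
$(2\pi/k)^mh(s_j,\xi)h(\xi,s_l)$.

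Trivialize $E$ near $x$ by a holomorphic frame in which the first
derivatives of $h$ vanish at $x$. Along the fibre over $x$, the form
$\theta_h$ is then the sum of the Fubini--Study form $\omega_{\rm FS}$ of the
fibre and the form $h(iF_h\xi,\xi)$ on the base. Therefore
$$\Omega_z^n=\binom nm k^m\,\omega_{\rm FS}^{r-1}\wedge
\big(\omega+k^{-1}h(iF_h\xi,\xi)\big)^m .$$
Let $d\xi$ be the invariant probability measure on the unit sphere of
$(E_x,h)$, and define the $h$-self-adjoint endomorphism
$$\Psi=r\int\frac{\big(\omega+k^{-1}h(iF_h\xi,\xi)\big)^m}{\omega^m}\;
h(\,\cdot\,,\xi)\,\xi\;d\xi .$$
Integration over the fibres shows that $I+\mu(z)$ is a positive multiple of
the matrix $\int_Xh(\Psi s_j,s_l)\,\omega^m$. This is (2), with
$R_k=B_k^{-1}\Psi$.

Now $\Psi$ is a polynomial in $k^{-1}$ whose coefficients are smooth
functions of $\omega$ and the $2$-jet of $h$. So $R_k$ is a smooth function
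of $k^{-1}$, $\omega$ and the $2$-jets of $H$ and $B_k$. Theorem
\ref{bergman} and Taylor's formula give the expansion in (3). To find its
first terms, we use the fourth moments of the unit sphere in $\CC^r$,
$$\int\xi_a\bar\xi_b\xi_c\bar\xi_d\,d\xi
=\frac{\delta_{ab}\delta_{cd}+\delta_{ad}\delta_{cb}}{r(r+1)} .$$
They say that for every $M\in\End(E_x)$,
$$r\int h(M\xi,\xi)\,h(\,\cdot\,,\xi)\,\xi\,d\xi=\frac{M+(\tr M)I_E}{r+1}.$$
Take $M=I_E$ and $M=i\Lambda F_h$. Since $h=H+O(k^{-1})$ in $C^2$, we get
$$\Psi=I_E+k^{-1}\,\frac{\Theta+(\tr\Theta)I_E}{r+1}+O(k^{-2}).$$
Subtracting $b_1$ from the coefficient of $k^{-1}$ gives $P_1$.
\end{proof}

\section{Constructing Almost Balanced Embeddings}

In this section we choose $\tau$, depending on $k$, so that $R_k$ is scalar
to high order. Assume the hypotheses of Theorem \ref{main}. Then $X$ has no
nonzero holomorphic vector field, and $E$ is simple, that is, its
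holomorphic endomorphisms are scalars (see \cite{K}). Choose $\sigma_0$ so
that $\omega_0=iF_{\sigma_0}$ has constant scalar curvature. By \cite{D1} and
\cite{UY}, $E$ has a metric $H_0$ with $\Theta^\circ=0$ with respect to
$\omega_0$. For $\tau_0=(H_0,\sigma_0)$, the endomorphism $P_1(\tau_0)$ is
a constant multiple of $I_E$.

For a smooth trace-free $H_0$-self-adjoint endomorphism $\phi$ and a smooth
real function $\eta$, put
$$D(\phi,\eta)=\frac{d}{dt}\Big|_{t=0}
P_1\big(H_0+tH_0(\phi\,\cdot,\cdot),\,e^{-t\eta}\sigma_0\big).$$

\begin{lem}\label{linear}
For every smooth $H_0$-self-adjoint endomorphism $G$ of $E$, there are
$\phi$, $\eta$ and a real constant $\lambda$ such that
$G+D(\phi,\eta)=\lambda I_E$.
\end{lem}

\begin{proof}
The variations of $F_H$ and $\omega$ are $\db\partial_{H_0}\phi$ and
$i\partial\db\eta$. Since $S$ is constant at $\tau_0$, its variation is
$-\mathcal{D}^*\mathcal{D}\eta$, where $\mathcal{D}\eta$ is $\db$ of the
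$(1,0)$-gradient of $\eta$, and $\mathcal{D}^*\mathcal{D}$ is a real
operator (see \cite[Chapter 4]{Sz}). Hence
$$D(\phi,\eta)=-\frac{r}{r+1}\big(\Delta\phi+J\eta\big)
+\frac12(\mathcal{D}^*\mathcal{D}\eta)\,I_E .$$
Here $\Delta=i\Lambda\db\partial_{H_0}$, and $J\eta$ is the variation of
$\Theta^\circ$ with $H_0$ held fixed. In particular $J\eta$ is trace-free and
$H_0$-self-adjoint.

The operator $\mathcal{D}^*\mathcal{D}$ is elliptic and self-adjoint. Its
kernel consists of the constants, as $X$ has no holomorphic vector fields.
So we can choose $\eta$ to make
$\frac1r\tr G+\frac12\mathcal{D}^*\mathcal{D}\eta$ a constant $\lambda$.

Since $\Theta$ is scalar, the K\"ahler identities give
$\Delta=\db^*\db=\frac12\nabla^*\nabla$ on $\End E$. Thus $\Delta$ is a
self-adjoint elliptic operator on trace-free self-adjoint endomorphisms.
It has no kernel there because $E$ is simple, so it is onto. Choose $\phi$
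so that $\frac{r}{r+1}(\Delta\phi+J\eta)$ is the trace-free part of $G$.
\end{proof}

\begin{thm}\label{almost}
For every $q\geq1$ there are a family
$\tau_\epsilon=(H_\epsilon,\sigma_\epsilon)$, $0\leq\epsilon\leq\epsilon_0$,
starting at $\tau_0$, and a real polynomial $\kappa$ with $\kappa(0)=1$,
such that
$$R_k(\tau_{1/k})=\kappa(1/k)\,I_E+O(k^{-q-1})\quad\text{uniformly on }X.$$
\end{thm}

\begin{proof}
For $q=1$ take the constant family. Suppose that $\tau_\epsilon$ and
$\kappa$ work for $q$, and write $\epsilon=1/k$. By Proposition
\ref{expansion}(3) and Taylor's formula for the $P_j(\tau_\epsilon)$, there
is a smooth endomorphism $G$ with
$$R_k(\tau_\epsilon)=\kappa(\epsilon)I_E+\epsilon^{q+1}G+O(\epsilon^{q+2}).$$
It is $H_0$-self-adjoint, being the limit of the $H_\epsilon$-self-adjoint
endomorphisms $\epsilon^{-q-1}(R_k(\tau_\epsilon)-\kappa(\epsilon)I_E)$. Take
$\phi,\eta,\lambda$ from Lemma \ref{linear}, and for small $\epsilon,t$
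consider the family
$$\tau_{\epsilon,t}=\big(H_\epsilon+tH_0(\phi\,\cdot,\cdot),\,
e^{-t\eta}\sigma_\epsilon\big).$$
When $t$ moves from $0$ to $\epsilon^q$, the term $\epsilon P_1$ changes by
$\epsilon^{q+1}D(\phi,\eta)+O(\epsilon^{q+2})$, and each term
$\epsilon^jP_j$ with $j\geq2$ changes by $O(\epsilon^{q+2})$. The remainder
in Proposition \ref{expansion}(3) is uniform, so
$$R_k(\tau_{\epsilon,\epsilon^q})
=\big(\kappa(\epsilon)+\lambda\epsilon^{q+1}\big)I_E+O(\epsilon^{q+2}).$$
Thus the family $\tau_{\epsilon,\epsilon^q}$ works for $q+1$.
\end{proof}

\section{Proof of the main theorem}

It remains to check the three hypotheses of Theorem \ref{criterion}.

\begin{proof}[Proof of Theorems \ref{main} and \ref{main2}]
A holomorphic vector field on $Y$ projects to a section of $\pi^*TX$. This
section is constant on the fibres, so it comes from $X$ and vanishes.
Vertical holomorphic vector fields correspond to trace-free holomorphic
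endomorphisms of $E$, and these vanish because $E$ is simple. Hence $Y$ has
no nonzero holomorphic vector field.

Apply Theorem \ref{almost} with $q=m+n+5$, and put $z_k=z_k(\tau_{1/k})$ and
$\omega_\epsilon=iF_{\sigma_\epsilon}$. By Proposition \ref{expansion}(1) and
Theorem \ref{bergman},
\begin{equation}\label{forms}
\Omega_{z_k}=\theta_{h_k}+k\pi^*\omega_{1/k},\qquad
\text{where }h_k\to H_0\text{ in }C^2 .
\end{equation}
Since $\theta_{H_0}$ is positive on the fibres, we can fix $k_1$ so that
$\alpha=\frac12(\theta_{H_0}+k_1\pi^*\omega_0)$ is K\"ahler. For large $k$ we
have $-\alpha\leq\theta_{h_k}-\theta_{H_0}\leq\alpha$ and
$k_1\omega_0\leq k\omega_{1/k}\leq2k\omega_0$. So, with $C_1$ independent
of $k$,
$$\alpha\leq\Omega_{z_k}\leq C_1k\,\alpha .$$

The basis $s_j$ is orthonormal, so Proposition \ref{expansion}(2) and
Theorem \ref{almost} give
$$I+\mu(z_k)=a_k\,\kappa(1/k)\big(I+O(k^{-q-1})\big)$$
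in operator norm. The left side has trace $N$. Hence
$a_k\kappa(1/k)=1+O(k^{-q-1})$, and the operator norm of $\mu(z_k)$ is
$O(k^{-q-1})$. Since $N=O(k^m)$,
$$|\mu(z_k)|=O(k^{m/2-q-1})=o(k^{-n-6}).$$
For all large $k$, Theorem \ref{criterion} therefore applies to $z_k$ with
$K=C_1k$. It gives both a balanced basis and Chow stability.
\end{proof}

\begin{rem}
The argument also locates the balanced forms $\Omega_k^{\rm bal}$. For
$0<\delta\leq1$, the proof of Theorem \ref{criterion} works on the ball
$|A|\leq\delta$ as soon as $|\mu(z)|\leq c\,\delta K^{-n-4}$. For $z_k$ we may
take $\delta=k^{-2}$. Applying \eqref{comparison} in both directions gives
$|\Omega_k^{\rm bal}-\Omega_{z_k}|_\alpha=O(k^{-1})$. By \eqref{forms},
$$\Omega_k^{\rm bal}-k\pi^*\omega_0\longrightarrow
\theta_{H_0}+\pi^*\frac{d\omega_\epsilon}{d\epsilon}\Big|_{\epsilon=0}$$
uniformly on $Y$. Compare the closing remark of \cite{S1}.
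\end{rem}

\end{document}
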